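\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Bertini theorems after base change]
{A short proof of Bertini theorems after base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\gen}{{\operatorname{gen}}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ut}{\underline{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's Bertini theorem for base point free linear systems over a noetherian ring, working with a single explicit equation. We also simplify the accompanying dimension formula and remove its excellence hypothesis.
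\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a smooth projective variety in characteristic zero, a general member of a base point free linear system is smooth \cite[Ch.~III, Corollary 10.9]{Har77}. In positive or mixed characteristic, such a system need not have a single regular member. Tanaka \cite{Tan} showed that a good member appears once the base ring $R$ is replaced by
\[
R(n) := U^{-1}R[t_1, \dots, t_n],
\]
where $U$ is the set of polynomials whose coefficients generate the unit ideal of $R$. The aim of this note is to give a shorter proof of his main theorem \cite[Theorem 1.1]{Tan}, which reads as follows.

\begin{thm}[Theorem \ref{t-Bertini}]\label{intro-Bertini}
Let $R$ be a noetherian ring and let $n \in \Z_{>0}$. Consider the hyperplane
\[
H := \{x_0 + t_1x_1 + \cdots + t_nx_n = 0\} \subset \P^n_{R(n)}.
\]
Suppose that a property (P) of noetherian schemes obeys the three rules below.
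\begin{enumerate}
\item[(I)] Given any open cover of a noetherian scheme, the scheme is (P) exactly when all members of the cover are (P).
\item[(II)] If $A$ is noetherian and $\Spec A$ is (P), then so is $\Spec A[t]$.
\item[(III)] If $A$ is noetherian and $\Spec A$ is (P), then so is the spectrum of every localisation of $A$.
\end{enumerate}
Let $X$ be an $R$-scheme of finite type which is (P). Then, for every $R$-morphism $\varphi : X \to \P^n_R$, the scheme-theoretic inverse image $X^{\gen}_{\varphi} \subset X \times_R R(n)$ of $H$ is (P).
\end{thm}

In \cite{Tan}, this theorem comes together with a dimension formula, which is proved there for excellent $R$ \cite[Theorem 3.22]{Tan} and has the longer proof of the two. The argument given here needs no excellence.

\begin{thm}[Theorem \ref{t-dim}]\label{intro-dim}
If $X$ is a scheme of finite type over a noetherian ring $R$ and $n \in \Z_{>0}$, then $\dim (X \times_R R(n)) = \dim X$.
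\end{thm}

The proof of Theorem \ref{intro-Bertini} uses nothing about $R(n)$ except that it is a localisation of a polynomial ring. For this reason, the density theorem \cite[Theorem 1.4]{Tan} follows from it by a change of variables.

\begin{thm}[Theorem \ref{t-dense}]\label{intro-dense}
Let $n \in \Z_{\geq 0}$ and let $k \subset k'$ be a purely transcendental field extension whose transcendence degree is finite and at least $n+1$. Then there is a Zariski dense set $\Lambda \subset (\P^n_{k'})^*(k')$ of hyperplanes with the following property. Whenever (P) obeys (I)--(III), $X$ is a $k$-scheme of finite type which is (P), and $\varphi : X \to \P^n_k$ is a $k$-morphism, the inverse image in $X \times_k k'$ of each hyperplane in $\Lambda$ is (P).
\end{thm}

\begin{rem}
The device of solving the equation of a hyperplane for one of its coefficients is classical. See \cite[I, \S 6]{Jou83}, or the account in \cite[\S 2.1]{Lod}. It is also the computation underlying \cite[Proposition 4.6]{Tan}, and we claim no novelty for it. The axiomatic treatment of (P) goes back to \cite{CGM86}. The ring $R(n)$ is known as the Nagata ring \cite[\S 6]{Nag62}; see \cite{FL} for its history.
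\end{rem}

\medskip

\textbf{Overview of contents and comparison of proofs:}
Section \ref{s-prelim} fixes notation and lists the textbook results that we use. No result of \cite{Tan} is assumed.

In Section \ref{s-dim}, we prove Theorem \ref{intro-dim}. The proof in \cite{Tan} reduces to one variable and computes the fibres of $X \times_R R(1) \to X$ over closed points. That computation passes to a principal ideal domain by normalisation, which is where excellence enters, and it needs the compatibility of $R \mapsto R(n)$ with quotients and integral extensions. We instead treat all the variables at once. For $X = \Spec A$, we show that a prime ideal $Q$ of $A[t_1, \dots, t_n]$ which survives the localisation has a chain of length $n$ \emph{above} it. As $\dim A[t_1, \dots, t_n] = \dim A + n$, this leaves room for at most $\dim A$ steps below $Q$.

In Section \ref{s-main}, we prove Theorem \ref{intro-Bertini}. Its entire proof is Subsection \ref{ss-Bertini}, which is independent of Section \ref{s-dim}. In \cite{Tan}, the hyperplane $H$ is obtained from the universal family over $(\P^n_R)^*$. A computation is made on one standard chart of $\P^n_R$, carried to the other charts by symmetry, and transferred to $X$ by means of $\mathbb A^{n-1}$-localising morphisms. The symmetry rests on the fact that $R(n)$ does not depend on the choice of an affine chart of $(\P^n_R)^*$, which takes some work when $R$ is not a field \cite[Proposition 3.28, Remark 4.2]{Tan}. All of this can be dropped, because $H$ misses the section $[1:0:\cdots:0]$. Thus only the charts $\{x_i \neq 0\}$ with $i \geq 1$ are needed, and on the $i$-th one the given equation is already solved for $t_i$.

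In Section \ref{s-density}, we deduce Theorem \ref{intro-dense}.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}\label{ss-notation}

\begin{enumerate}
\item Rings are commutative, and $R$ denotes a nonzero noetherian ring. A \emph{localisation} of a ring $A$ is an $A$-algebra isomorphic to $T^{-1}A$ for a multiplicatively closed subset $T \subset A$. We allow $0 \in T$.
\item We write $X \times_R S$ for $X \times_{\Spec R} \Spec S$, and we set $\dim \emptyset := -\infty$.
\item We abbreviate the polynomial ring $A[t_1, \dots, t_n]$ to $A[\ut]$. For an ideal $I \subset A$, we set $I[\ut] := IA[\ut]$.
\item A polynomial over $R$ is \emph{primitive} if its coefficients generate the unit ideal. The primitive polynomials form the multiplicatively closed set
\[
U = \bigcap_{\p \in \Spec R} (R[\ut] \setminus \p[\ut]).
\]
Hence $R(n) = U^{-1}R[\ut]$ is the ring denoted by $R(t_1, \dots, t_n)$ in \cite{Tan}.
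\item We write $\P^n_R = \Proj R[x_0, \dots, x_n]$, and $D_+(x_i)$ is the open subset where $x_i \neq 0$.
\item\label{n-open} If (P) obeys (I) and $X$ is (P), then every open subscheme $V \subset X$, including the empty one, is (P). Indeed, $X = X \cup V$ is an open cover.
\end{enumerate}

\subsection{Results from dimension theory}\label{ss-facts}

The facts below are not needed for Theorem \ref{intro-Bertini} or Theorem \ref{intro-dense}. All the rings in this list are noetherian.

\begin{enumerate}
\item[(a)] A prime ideal which is minimal over a principal ideal has height at most one \cite[Theorem 13.5]{Mat89}.
\item[(b)] $\dim A[t_1, \dots, t_n] = \dim A + n$ \cite[Theorem 15.4]{Mat89}.
\item[(c)] The dimension of an integral domain which is finitely generated over a field equals its transcendence degree \cite[Theorem 5.6]{Mat89}.
\item[(d)] If $C$ is a finitely generated algebra over an integral domain $D$, then $C_f$ is a free $D_f$-module for some nonzero $f \in D$ \cite[Theorem 24.1]{Mat89}.
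\item[(e)] If $D \to C$ is faithfully flat, then chains of prime ideals lift from $D$ to $C$, so that $\dim C \geq \dim D$ \cite[Theorems 7.3 and 9.5]{Mat89}.
\end{enumerate}

\section{Dimension under purely transcendental extensions}\label{s-dim}

Throughout this section, we fix $n \in \Z_{>0}$.

\subsection{Two standard lemmas}

Both lemmas are known, and we prove them for completeness. For the first one, compare \cite[\S 6]{Nag62} and \cite[Theorem 3.7(1)]{Tan}.

\begin{lem}\label{l-content}
An ideal $\mfq \subset R[\ut]$ with $\mfq \cap U = \emptyset$ is contained in $\m[\ut]$ for some maximal ideal $\m$ of $R$.
\end{lem}

\begin{proof}
If not, there are $f_1, \dots, f_r \in \mfq$ whose coefficients together generate the unit ideal. Take $N$ larger than all their degrees. No monomial occurs in two summands of $\sum_j t_1^{jN}f_j$, so this element of $\mfq$ is primitive. This is a contradiction.
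\end{proof}

\begin{lem}\label{l-drop}
Let $D \subset C$ be noetherian integral domains with $C$ finitely generated as a $D$-algebra. Then $\dim C \geq \dim D - 1$.
\end{lem}

\begin{proof}
By (d), there is a nonzero $f \in D$ such that $C_f$ is free over $D_f$. Since $C_f \neq 0$, (e) gives $\dim C \geq \dim C_f \geq \dim D_f$. Let
\[
0 = \p_0 \subsetneq \p_1 \subsetneq \cdots \subsetneq \p_{r+1}
\]
be a chain of prime ideals of $D$. It is enough to replace $\p_1, \dots, \p_r$, one after another, by primes not containing $f$ while keeping the inclusions strict, for then $\dim D_f \geq r$.

Suppose that $1 \leq i \leq r$ and $f \notin \p_{i-1}$. Passing to $D/\p_{i-1}$, we may assume that $\p_{i-1} = 0$, $f \neq 0$, and $\hgt \p_{i+1} \geq 2$. The primes minimal over $f$ are finite in number and have height one by (a). By prime avoidance, some nonzero $g \in \p_{i+1}$ lies in none of them. Take a prime $\p \subset \p_{i+1}$ minimal over $g$. It has height one, so $0 \subsetneq \p \subsetneq \p_{i+1}$. If $\p$ contained $f$, it would be minimal over $f$, contrary to the choice of $g$. Hence we may replace $\p_i$ by $\p$.
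\end{proof}

\subsection{The dimension formula}

\begin{thm}\label{t-dim}
For every $R$-scheme $X$ of finite type, $\dim (X \times_R R(n)) = \dim X$.
\end{thm}

\begin{proof}
We may assume that $X = \Spec A$. The primes of $A \otimes_R R(n) = U^{-1}A[\ut]$ correspond to the primes of $A[\ut]$ which do not meet the image of $U$. A primitive polynomial remains primitive over $A$, so these include $\p[\ut]$ for every $\p \in \Spec A$. This proves the inequality $\geq$.

Conversely, let $Q$ be a prime of $A[\ut]$ which does not meet the image of $U$, and let $\mfq$ be its inverse image in $R[\ut]$. We have a finitely generated extension of integral domains
\[
D := R[\ut]/\mfq \subset A[\ut]/Q =: C.
\]
By Lemma \ref{l-content}, $\mfq \subset \m[\ut]$ for a maximal ideal $\m$ of $R$. Set $k := R/\m$.
\begin{itemize}
\item If $\mfq = \m[\ut]$, then $D = k[\ut]$, and $\dim C \geq n$ by (c).
\item If $\mfq \subsetneq \m[\ut]$, then $\dim D \geq \dim k[\ut] + 1 = n+1$, and $\dim C \geq n$ by Lemma \ref{l-drop}.
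\end{itemize}
In both cases, (b) yields
\[
\hgt Q + n \leq \hgt Q + \dim (A[\ut]/Q) \leq \dim A[\ut] = \dim A + n.
\]
Therefore $\hgt Q \leq \dim A$, which proves the inequality $\leq$.
\end{proof}

\begin{rem}
Let $\kappa$ be a field which is finitely generated as an $R$-algebra. By Theorem \ref{t-dim}, $\kappa \otimes_R R(n)$ is a zero-dimensional localisation of $\kappa[\ut]$, so it equals $\kappa(t_1, \dots, t_n)$. Thus the fibre computation \cite[Theorem 3.18]{Tan} becomes a consequence of the dimension formula. For a related result in one variable, see \cite[Proposition 5.2]{PP}.
\end{rem}

\section{Bertini theorems for generic members}\label{s-main}

\subsection{Proof of the main theorem}\label{ss-Bertini}

Theorem \ref{intro-Bertini} is the case $m = n$ and $S = R(n)$ of Theorem \ref{t-Bertini} below.

\begin{nota}\label{n-main}
Fix integers $0 \leq n \leq m$ and a localisation $S = T^{-1}R[t_1, \dots, t_m]$. Set
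\[
H := \{x_0 + t_1x_1 + \cdots + t_nx_n = 0\} \subset \P^n_S.
\]
This hyperplane is isomorphic to $\Proj S[x_1, \dots, x_n]$, and in particular it is flat over $S$. Let $X$ be a noetherian $R$-scheme and let $\varphi : X \to \P^n_R$ be an $R$-morphism. Let $Y \subset X \times_R S$ be the scheme-theoretic inverse image of $H$, and let $\beta : Y \to X$ be the projection.

An \emph{$i$-chart} is an affine open subset $V = \Spec A$ of $\varphi^{-1}(D_+(x_i))$. On an $i$-chart, we set $a_j := \varphi^*(x_j/x_i) \in A$, so that $a_i = 1$. Then
\begin{equation}\label{e-chart}
\beta^{-1}(V) = \Spec T^{-1}\bigl(A[t_1, \dots, t_m]/(f)\bigr), \qquad f := a_0 + a_1t_1 + \cdots + a_nt_n.
\end{equation}
Since finitely many charts cover $X$, the scheme $Y$ is noetherian.
\end{nota}

\begin{thm}\label{t-Bertini}
In the setting of Notation \ref{n-main}, let (P) obey (I)--(III). If $X$ is (P), then so is $Y$.
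\end{thm}

\begin{proof}
At a point of $H$, the coordinates $x_1, \dots, x_n$ cannot all vanish, since $x_0$ would then vanish as well. Hence $Y$ is covered by the open subsets $\beta^{-1}(V)$, where $V = \Spec A$ runs over the $i$-charts with $i \geq 1$. (For $n = 0$, this says that $Y = \emptyset$, and Subsection \ref{ss-notation}(\ref{n-open}) applies.)

On such a chart, $f - t_i$ does not involve $t_i$, so
\[
A[t_1, \dots, t_m]/(f) \simeq A[t_1, \dots, t_{i-1}, t_{i+1}, \dots, t_m].
\]
By (\ref{e-chart}), $\beta^{-1}(V)$ is therefore the spectrum of a localisation of a polynomial ring over $A$. Now $V$ is (P) by (I), so $\beta^{-1}(V)$ is (P) by (II) and (III), and so $Y$ is (P) by (I).
\end{proof}

\subsection{Further properties of generic members}

The proof of Theorem \ref{intro-Bertini} is now complete. The applications to particular classes of singularities in \cite[Section 4]{Tan}, which we do not revisit, also use \cite[Theorem 4.7(2), Theorem 4.12(2)(3)]{Tan}. We record that these statements can be read off from the same equation.

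\begin{prop}\label{p-further}
In Notation \ref{n-main}, take $m = n > 0$ and $S = R(n)$, so that $Y = X^{\gen}_{\varphi}$.
\begin{enumerate}
\item For every $i$-chart $V = \Spec A$ with $0 \leq i \leq n$, the coordinate ring of $\beta^{-1}(V)$ is, as an $A$-algebra, a localisation of a polynomial ring over $A$ in $n-1$ variables. In the terminology of \cite{Tan}, $\beta$ is $\mathbb A^{n-1}$-localising.
\item $X^{\gen}_{\varphi}$ is an effective Cartier divisor on $X \times_R R(n)$.
\item If $X$ is of finite type over $R$, then $\dim X^{\gen}_{\varphi} \leq \dim X - 1$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with (1). Only the case $i = 0$ remains. Since $t_1 \in U$, the coordinate ring is a localisation of $L/(f)$, where $L := A[t_1^{\pm 1}, t_2, \dots, t_n]$. Let $\sigma$ be the $A$-algebra involution of $L$ given by $t_1 \mapsto 1/t_1$ and $t_j \mapsto t_j/t_1$ for $j \geq 2$. As $a_0 = 1$, we have
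\[
t_1\sigma(f) = t_1 + a_1 + a_2t_2 + \cdots + a_nt_n.
\]
Eliminating $t_1$, we see that $L/(f) \simeq L/(t_1\sigma(f))$ is a localisation of $A[t_2, \dots, t_n]$. This proves (1).

On an $i$-chart, $f$ is monic in $t_i$ if $i \geq 1$, and it has constant term $1$ if $i = 0$. Either way, $f$ is a non-zero-divisor of $A[\ut]$, and hence of $U^{-1}A[\ut]$. This proves (2). An effective Cartier divisor contains no irreducible component of the ambient scheme, so (3) follows from (2) and Theorem \ref{t-dim}.
\end{proof}

\section{Bertini theorems over fields}\label{s-density}

Write the field of Theorem \ref{intro-dense} as $k' = k(t_1, \dots, t_m)$ with $m \geq n+1$. A point $\lambda = [\lambda_0 : \cdots : \lambda_n]$ of $(\P^n_{k'})^*(k')$ corresponds to the hyperplane $H^{\lambda} := \{\sum_i \lambda_ix_i = 0\} \subset \P^n_{k'}$. As in \cite[Lemma 5.1]{Tan}, we use a spare variable to move the coefficients, and set
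\[
\Lambda := \{\, [1 : t_1 + c_1 : \cdots : t_n + c_n] \mid c_1, \dots, c_n \in k[t_m] \,\}.
\]

\begin{thm}\label{t-dense}
The set $\Lambda$ has the following properties.
\begin{enumerate}
\item $\Lambda$ is Zariski dense in $(\P^n_{k'})^*(k')$.
\item Let (P) obey (I)--(III), let $X$ be a noetherian $k$-scheme which is (P), and let $\varphi : X \to \P^n_k$ be a $k$-morphism. For every $\lambda \in \Lambda$, the inverse image of $H^{\lambda}$ in $X \times_k k'$ is (P).
\end{enumerate}
\end{thm}

\begin{proof}
In the affine chart $\{\lambda_0 \neq 0\}$, the set $\Lambda$ is a product of $n$ infinite subsets of $k'$. No nonzero polynomial vanishes on such a product, which proves (1).

For (2), note that $t_1 + c_1, \dots, t_n + c_n, t_{n+1}, \dots, t_m$ is again a system of variables of $k[t_1, \dots, t_m]$, because $m > n$. Apply Theorem \ref{t-Bertini} to these variables, with $R = k$ and $S = k'$.
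\end{proof}

\begin{thebibliography}{CGM86}

\bibitem[CGM86]{CGM86}
C.~Cumino, S.~Greco, and M.~Manaresi,
\emph{An axiomatic approach to the second theorem of Bertini},
J. Algebra \textbf{98} (1986), no.~1, 171--182.

\bibitem[FL]{FL}
M.~Fontana and K.~A.~Loper,
\emph{An historical overview of Kronecker function rings, Nagata rings, and related star and semistar operations},
arXiv:math/0603164.

\bibitem[Har77]{Har77}
R.~Hartshorne,
\emph{Algebraic geometry},
Graduate Texts in Mathematics, vol.~52, Springer-Verlag, 1977.

\bibitem[Jou83]{Jou83}
J.-P.~Jouanolou,
\emph{Th\'eor\`emes de Bertini et applications},
Progress in Mathematics, vol.~42, Birkh\"auser, 1983.

\bibitem[Lod]{Lod}
R.~Lodh,
\emph{Bertini theorems for singular schemes and nearby cycles in mixed characteristic},
arXiv:1310.5020.

\bibitem[Mat89]{Mat89}
H.~Matsumura,
\emph{Commutative ring theory}, 2nd ed.,
Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, 1989.

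\bibitem[Nag62]{Nag62}
M.~Nagata,
\emph{Local rings},
Interscience Tracts in Pure and Applied Mathematics, no.~13, Interscience, 1962.

\bibitem[PP]{PP}
G.~Picavet and M.~Picavet-L'Hermitte,
\emph{Quasi-Pr\"ufer extensions of rings},
arXiv:1610.10023.

\bibitem[Tan]{Tan}
H.~Tanaka,
\emph{Bertini theorems admitting base changes},
arXiv:2208.00254.

\end{thebibliography}

\end{document}
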